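\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bd{\mathbf{d}}
\newcommand\be{\mathbf{e}}
\newcommand\Prob{\mathbf{P}}
\newcommand\E{\mathbf{E}}

\begin{document}

\title{Prime points near irrational lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each $\tau<1/4$, every positive irrational number is carried by one of finitely many fixed fractional linear maps to a number $\beta$ such that $0<\beta p-q<p^{-\tau}$ for infinitely many primes $p,q$. In particular, there are algebraic numbers $\beta$ of every degree $d\geq 2$ such that $\lfloor \beta p\rfloor$ is prime for infinitely many primes $p$.
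\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s asked (see \cite[Problem 972]{bloom}) whether, for every irrational $\alpha>1$, the Beatty sequence $\lfloor \alpha n\rfloor$ takes a prime value at infinitely many primes $n$. This is the counterpart, for a line of irrational slope, of the twin prime and Sophie Germain problems. Li and Pan \cite{lipan} stated it in the following form.

\begin{conjecture}[Prime pairs on an irrational line]\label{conj}
If $\alpha>0$ is irrational and $\gamma$ is real, then $\lfloor \alpha p+\gamma\rfloor$ is prime for infinitely many primes $p$.
\end{conjecture}

A closely related problem is to make $|\alpha p-q|$ small with $p$ and $q$ both prime. If $q$ may be any integer, then for every irrational $\alpha$ one has $|\alpha p-q|<p^{-\tau}$ infinitely often; this was shown for $\tau<1/4$ by Vaughan \cite{vaughan} and for $\tau<1/3$ by Matom\"aki \cite{matomaki}. Harman \cite{harman-almost} obtained a small positive $\tau$ when $q$ is allowed three prime factors. With two primes, Ramachandra \cite{rama} (see also \cite{srini}) showed that for each $\varepsilon>0$, any sufficiently large set of positive reals has two elements whose ratio $\alpha$ obeys $|\alpha p-q|<p^{\varepsilon}$ infinitely often. Errors small enough to determine $\lfloor\alpha p\rfloor$ have been reached for generic $\alpha$: Harman \cite{harman-metric} proved a Khintchine-type theorem with prime numerators and denominators, and Li and Pan proved their conjecture for Lebesgue almost every $\alpha$. See \cite{bg}, \cite{jiang} for later metric results.

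Metric theorems say nothing about a given countable set. To our knowledge it has remained open whether there is even one \emph{algebraic} irrational $\alpha$ for which Erd\H{o}s's question has a positive answer, or for which $\liminf|\alpha p-q|=0$. We settle both questions, by proving a statement about all irrational numbers.

\begin{theorem}[Approximation by quotients of primes]\label{main1}
For each $0<\tau<1/4$ there is an integer $k=k(\tau)$ with the following property. For every irrational $\alpha>0$ there are integers $1\leq h<h'\leq k$ such that, with $\beta\coloneqq\frac{\alpha+h'}{\alpha+h}$, the inequality
\begin{equation}\label{good}
0<\beta p-q<p^{-\tau}
\end{equation}
has infinitely many solutions in primes $p,q$.
\end{theorem}

\begin{corollary}[Algebraic slopes]\label{alg}
Every number field $\Q\subsetneq K\subset\R$ has a generator $\beta>1$ such that $\lfloor\beta p\rfloor$ is prime for infinitely many primes $p$. Given $\varepsilon>0$, one can also arrange that $|\beta-q/p|<p^{-5/4+\varepsilon}$ for infinitely many primes $p,q$.
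\end{corollary}

\begin{proof}
Apply Theorem \ref{main1} to a positive generator $\alpha$ of $K$, with $\tau$ close to $1/4$. The number $\beta=1+\frac{h'-h}{\alpha+h}$ also generates $K$, and \eqref{good} forces $q=\lfloor\beta p\rfloor$.
\end{proof}

\begin{remark}
The proof does not identify $h$ and $h'$. Thus we do not prove Conjecture \ref{conj} itself, nor any case of it with a prescribed slope such as $\sqrt2$. In the same way, the work of Zhang \cite{zhang} and Maynard \cite{maynard} shows that some bounded gap between primes recurs infinitely often without saying which.
\end{remark}

Theorem \ref{main1} comes from a result on prime tuples in a thin strip. Given an irrational $\alpha$, a real $y$, and $0<\tau<1/4$, put
$$\Omega\coloneqq\{(u,v)\in\N\times\Z:\ 0<v-\alpha u-y<u^{-\tau}\}.$$
Each $u$ occurs in at most one point of $\Omega$.

\begin{definition}[Admissible and productive families]
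A finite or infinite family of linear forms $L_i(u,v)=a_iu+b_iv$ with integer coefficients is \emph{admissible} if no two of the forms are proportional, $L_i(1,\alpha)>0$ for all $i$, and no product of finitely many of the forms has a fixed prime divisor on $\Z^2$. A finite family is \emph{productive} if its members are all prime at infinitely many points of $\Omega$.
\end{definition}

\begin{theorem}[Prime tuples in a thin strip]\label{main2}
Let $\alpha,y,\tau$ be as above.
\begin{itemize}
\item[(i)] Every admissible family of $k\geq30$ forms has a productive subfamily of size $\gg_\tau\log k$.
\item[(ii)] Every infinite admissible family has an infinite subfamily all of whose finite subfamilies are productive.
\end{itemize}
\end{theorem}

We deduce Theorem \ref{main1} from this in Section \ref{easy}, and prove Theorem \ref{main2} in Sections \ref{moment-sec}--\ref{strip-sec}. Section \ref{cons-sec} treats the shift $\gamma$ in Conjecture \ref{conj}, and shows that $\beta$ can be taken to be a power of the golden ratio.

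The sieve we use is that of Maynard \cite{maynard} and Tao, in the Fourier-analytic form of \cite{polymath}. For part (ii) we use the block weights and limiting argument of Tao and Ziegler \cite{tz}, which rest on a second moment bound of Banks, Freiberg and Maynard \cite{bfm} and on Bergelson's intersectivity lemma \cite{berg}. The Maynard sieve has previously been used to find bounded gaps between primes within one Beatty sequence \cite{bz}, \cite{cps}; there the quotient of the primes tends to $1$.

The new point is the choice of the set being sifted. The sieve needs a level of distribution $X^\kappa$ with $\kappa\log k$ large. For $k$ unrelated Beatty sequences, the available Diophantine bounds deteriorate too quickly with $k$ to provide this. We instead keep all the slopes in the two-dimensional space $\Q+\Q\alpha$. Any number of divisibility conditions then cut out a single sublattice of $\Z^2$, and counting the prime values of one form on that sublattice is an instance of Vaughan's theorem. This gives a $\kappa$ independent of both $k$ and $\alpha$.

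\subsection{Notation}

The letters $p,q$ denote primes, ${\mathcal P}$ is the set of primes, and $\vartheta(n)\coloneqq 1_{\mathcal P}(n)\log n$. Constants implied by $\ll_\tau$, $\gg_\tau$ and $O_\tau(\cdot)$ depend only on $\tau$. Those without a subscript may also depend on $\alpha$, $y$, the linear forms, and any fixed smooth functions. The symbol $o(1)$ refers to the limit $X\to\infty$ with these data held fixed.

\section{Proof of Theorem \ref{main1}}\label{easy}

Fix $\tau<\tau'<1/4$, and define $\Omega$ using $\tau'$ and $y=0$. The forms
\begin{equation}\label{standard}
L_h(u,v)\coloneqq hu+v,\qquad h\in\N,
\end{equation}
are admissible, since they all equal $1$ at $(0,1)$. By Theorem \ref{main2}(i), if $k$ is large enough in terms of $\tau'$, some pair $L_h,L_{h'}$ with $h<h'\leq k$ is productive. As $L_h(u,v)=(\alpha+h)u+(v-\alpha u)$, we have
\begin{equation}\label{identity}
\beta L_h(u,v)-L_{h'}(u,v)=(\beta-1)(v-\alpha u),\qquad \beta=\frac{\alpha+h'}{\alpha+h}.
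\end{equation}
Hence there are infinitely many prime pairs $p=L_h(u,v)$, $q=L_{h'}(u,v)$ with $0<\beta p-q\ll u^{-\tau'}\ll p^{-\tau'}$. All but finitely many of them obey \eqref{good}. \qed

\section{An application of the second moment method}\label{moment-sec}

Fix $\alpha,y,\tau$. Theorem \ref{main2} will follow from the next proposition, whose proof occupies Sections \ref{sieve-sec} and \ref{strip-sec}. It is the analogue for $\Omega$ of \cite[Proposition 3.1]{tz}.

\begin{proposition}[Sieve measures on the strip]\label{measure}
Let $L_1,\dots,L_k$ be admissible. Partition $\{1,\dots,k\}$ into blocks $S_1,\dots,S_R$ of sizes $k_1,\dots,k_R\geq30$, and let $\theta_1,\dots,\theta_R>0$ have sum at most $1$. Then for arbitrarily large $X$ there is a random point $x=(u,v)\in\Omega$ with $X<u\leq2X$ such that
\begin{align}
\Prob(L_j(x)\in{\mathcal P})&\gg_\tau\frac{\theta_r\log k_r}{k_r},\label{first}\\
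\Prob(L_i(x),L_j(x)\in{\mathcal P})&\ll_\tau\left(\frac{\theta_r\log k_r}{k_r}\right)^2\label{second}
\end{align}
for all $r\leq R$ and all distinct $i,j\in S_r$.
\end{proposition}

To prove Theorem \ref{main2}(i), take one block and $\theta_1=1$. By \eqref{first}, the expected number of prime values is $\gg_\tau\log k$. So $\Omega$ has infinitely many points at which this many forms are prime, and one of the finitely many subfamilies occurs infinitely often.

For part (ii), enumerate the forms as $L_1,L_2,\dots$, cut $\N$ into consecutive blocks $S_r$ of sizes $k_r\coloneqq30^{2^r}$, and put $\theta_r\coloneqq2^{-r}$. Thus $\theta_r\log k_r=\log30$. For each $R$, apply Proposition \ref{measure} to the first $R$ blocks, with some $X\geq R$. Let $N_r$ count the $j\in S_r$ with $L_j(x)$ prime. For $r\leq R$ we have $\E N_r\gg_\tau1$ and $\E N_r(N_r-1)\ll_\tau1$, so by Cauchy--Schwarz
\begin{equation}\label{hit}
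\Prob(N_r\geq1)\geq\frac{(\E N_r)^2}{\E N_r+O_\tau(1)}\geq c
\end{equation}
for some $c=c(\tau)>0$.

Let $\Prob_R$ be the law of the sequence $(1_{\mathcal P}(L_j(x)))_{j\in\N}$ in the compact space $\{0,1\}^\N$, and let $\Prob_\infty$ be the weak limit of a subsequence of these laws. The set $E_r$ of sequences with a $1$ somewhere in $S_r$ is open and closed. Hence \eqref{hit} gives $\Prob_\infty(E_r)\geq c$ for every $r$, and therefore $\Prob_\infty(\limsup_r E_r)\geq c$.

We finish with the argument behind Bergelson's lemma \cite{berg}. The support of $\Prob_\infty$ has full measure, so it contains a point of $\limsup_rE_r$. This point has a $1$ in infinitely many places $j_1<j_2<\dots$. For each $m$, the sequences with a $1$ at $j_1,\dots,j_m$ form an open and closed neighbourhood of it. That neighbourhood has positive $\Prob_\infty$-measure, and so has positive $\Prob_R$-measure for infinitely many $R$. For each such $R$ there is a point of $\Omega$ with $u>R$ at which $L_{j_1},\dots,L_{j_m}$ are all prime. This proves Theorem \ref{main2}, subject to Proposition \ref{measure}.

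\section{The Maynard sieve in a strip}\label{sieve-sec}

Let $L_1,\dots,L_k$ be as in Proposition \ref{measure}, and put
$$\kappa\coloneqq\frac12\left(\frac14-\tau\right),\qquad\eta\coloneqq\frac\kappa5.$$
Let $P/Q$ run through the continued fraction convergents of $\alpha$, and set
$$X\coloneqq Q^{2/(1+\tau)},\qquad\Delta\coloneqq(3X)^{-\tau}.$$
From now on $X$ is a large member of this sequence. The parallelogram
$${\mathcal R}\coloneqq\{(u,v)\in\R^2:\ X<u\leq2X,\ 0<v-\alpha u-y\leq\Delta\}$$
has area $X\Delta\asymp X^{3/4+2\kappa}$. Its lattice points lie in $\Omega$, and $L_j\asymp X$ on it.

Let $W$ be the product of the primes up to $\log\log\log X$. Since $X$ is large, any two of the forms are linearly independent modulo every prime $p\nmid W$. By admissibility there is $x_0\in\Z^2$ with all $L_j(x_0)$ coprime to $W$. We sift the set
$${\mathcal A}\coloneqq\{x\in{\mathcal R}\cap\Z^2:\ x\equiv zx_0\!\!\pmod W\text{ for some }z\text{ coprime to }W\}.$$
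The congruence condition selects exactly $\phi(W)$ classes in $(\Z/W\Z)^2$, and makes every $L_j(x)$ coprime to $W$. Write
$$Z\coloneqq\frac{\phi(W)}{W^2}X\Delta,\qquad B\coloneqq\frac{\phi(W)}{W}\log X.$$

Bold letters $\bd,\be$ will denote tuples of squarefree natural numbers coprime to $W$, and $[\bd,\be]$ their coordinatewise least common multiple. If $n_p$ is the number of entries of $\bd$ divisible by $p$, define
$$\rho(\bd)\coloneqq\prod_pp^{-\min(n_p,2)}.$$
Let $\rho^*(\bd)$ equal $\rho(\bd)$ if the entries of $\bd$ are pairwise coprime, and $0$ otherwise. For a $k$-tuple $\bd$, let ${\mathcal A}_\bd$ be the set of $x\in{\mathcal A}$ with $d_j\mid L_j(x)$ for all $j$. We prove the following in Section \ref{strip-sec}.

\begin{proposition}[Level of distribution]\label{level}
Uniformly for $d_1\cdots d_k\leq X^\kappa$, one has
\begin{equation}\label{count}
|{\mathcal A}_\bd|=Z\rho(\bd)+O(X^{3/4+\kappa}).
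\end{equation}
If also $d_j=1$, then
\begin{equation}\label{primes}
\sum_{x\in{\mathcal A}_\bd}\vartheta(L_j(x))=Z_j\rho^*(\bd)+O(X^{3/4+\kappa}),
\end{equation}
where $Z_j=(1+o(1))X\Delta/W$ does not depend on $\bd$.
\end{proposition}

To a real function $f\in C_c^\infty((0,\infty)^l)$ we attach
$$F(t)\coloneqq\int_{t_1}^\infty\!\!\cdots\!\int_{t_l}^\infty f,\qquad
\lambda_\bd\coloneqq\mu(d_1)\cdots\mu(d_l)\,F\!\left(\frac{\log d_1}{\log X},\dots,\frac{\log d_l}{\log X}\right).$$
For $S\subset\{1,\dots,l\}$ we also write
$$I_S(f)\coloneqq\int\Bigl(\int f(t)\prod_{j\in S}dt_j\Bigr)^2\prod_{j\notin S}dt_j,\qquad I(f)\coloneqq I_\emptyset(f)=\int f^2.$$
The main terms are given by a variant of \cite[Lemma 4.1]{polymath}. We include the proof because our local densities are different.

\begin{lemma}[Main terms]\label{euler}
If $\sigma$ is either $\rho$ or $\rho^*$, then
$$\sum_{\bd,\be}\lambda_\bd\lambda_\be\,\sigma([\bd,\be])=(I(f)+o(1))B^{-l}.$$
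\end{lemma}

\begin{proof}
The restriction of $e^{t_1+\dots+t_l}F(t)$ to $[0,\infty)^l$ extends to a function in $C_c^\infty(\R^l)$. By Fourier inversion there is a Schwartz function $\Phi$ with
\begin{equation}\label{fourier}
F(t)=\int_{\R^l}\Phi(\xi)\prod_je^{-(1+i\xi_j)t_j}\,d\xi,\qquad t\in[0,\infty)^l.
\end{equation}
Put $z_j\coloneqq(1+i\xi_j)/\log X$ and $z'_j\coloneqq(1+i\xi'_j)/\log X$. The sum in the lemma equals $\iint\Phi(\xi)\Phi(\xi')K(\xi,\xi')\,d\xi\,d\xi'$, where
$$K(\xi,\xi')=\prod_{p\nmid W}\Bigl(1-\sum_j\bigl(p^{-1-z_j}+p^{-1-z_j'}-p^{-1-z_j-z_j'}\bigr)+O(p^{-2})\Bigr).$$
Here $O(p^{-2})$ accounts for the terms in which $p$ divides two or more entries of $[\bd,\be]$. The same product with absolute values is $O(\log^{3l}X)$. This justifies the interchange of sum and integral, and shows that restricting to $|\xi|,|\xi'|\leq\log^{1/2}X$ costs $o(B^{-l})$.

Let $\zeta_W$ be the zeta function with the Euler factors at $p\mid W$ removed. For $0<|z|\ll\log^{-1/2}X$ one has $\zeta_W(1+z)=(1+o(1))\phi(W)/(Wz)$. Comparing Euler factors, we find uniformly in the restricted range that
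\begin{align*}
K(\xi,\xi')&=(1+o(1))\prod_j\frac{\zeta_W(1+z_j+z_j')}{\zeta_W(1+z_j)\zeta_W(1+z_j')}\\
&=(1+o(1))B^{-l}\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\end{align*}
By the rapid decay of $\Phi$, we may drop the $o(1)$ and restore the full range at a further cost of $o(B^{-l})$. Finally $f=(-1)^l\partial_1\cdots\partial_lF$. Differentiating \eqref{fourier}, squaring, and integrating over $[0,\infty)^l$ therefore gives
\[
I(f)=\iint\Phi(\xi)\Phi(\xi')\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}\,d\xi\,d\xi'.\qedhere
\]
\end{proof}

Now take $l=k$, and define for $x\in{\mathcal A}$ the weight
$$\nu_f(x)\coloneqq\Bigl(\sum_{\bd:\ x\in{\mathcal A}_\bd}\lambda_\bd\Bigr)^2.$$

\begin{proposition}[Sieve estimates]\label{sieve}
If $f$ is supported where $t_1+\dots+t_k\leq2\eta$, then for all $j$
\begin{align}
\sum_{x\in{\mathcal A}}\nu_f(x)&=(I(f)+o(1))ZB^{-k},\label{s0}\\
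\sum_{x\in{\mathcal A}}\nu_f(x)1_{\mathcal P}(L_j(x))&=(I_{\{j\}}(f)+o(1))ZB^{-k}.\label{s1}
\end{align}
If $f$ is supported where $t_1+\dots+t_k\leq\eta$, then for $i\neq j$
\begin{equation}\label{s2}
\sum_{x\in{\mathcal A}}\nu_f(x)1_{\mathcal P}(L_i(x))1_{\mathcal P}(L_j(x))\ll_\tau(I_{\{i,j\}}(f)+o(1))ZB^{-k}.
\end{equation}
\end{proposition}

\begin{proof}
The coefficients $\lambda_\bd$ are bounded, and vanish unless $d_1\cdots d_k\leq X^{2\eta}$. Expanding the square thus produces at most $X^{4\eta+o(1)}$ pairs $\bd,\be$, and Proposition \ref{level} applies to each $[\bd,\be]$. The errors total at most $X^{3/4+9\kappa/5+o(1)}$, which is negligible against $ZB^{-k}=X^{3/4+2\kappa+o(1)}$. So \eqref{s0} follows from \eqref{count} and Lemma \ref{euler}.

If $L_j(x)$ is prime, it exceeds $X^{2\eta}$, and only tuples with $d_j=1$ contribute to $\nu_f(x)$. Their coefficients are those attached to the function $\int f\,dt_j$ of $k-1$ variables. By \eqref{primes} and Lemma \ref{euler},
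$$\sum_{x\in{\mathcal A}}\nu_f(x)\vartheta(L_j(x))=(I_{\{j\}}(f)+o(1))\frac{X\Delta}{W}B^{1-k}.$$
Since $\log L_j(x)=(1+o(1))\log X$ and $X\Delta B/(W\log X)=Z$, this is \eqref{s1}.

For \eqref{s2} we use the device of \cite{bfm}. Fix a real $g\in C_c^\infty((0,\eta))$ with $\int g=1$, depending only on $\tau$, and put $\tilde f\coloneqq g(t_i)\int f\,dt_i$. This function is supported where $t_1+\dots+t_k\leq2\eta$, and $\int\tilde f\,dt_i=\int f\,dt_i$. Hence $\nu_f(x)=\nu_{\tilde f}(x)$ whenever $L_i(x)$ is prime, so that $\nu_f(x)1_{\mathcal P}(L_i(x))\leq\nu_{\tilde f}(x)$ on ${\mathcal A}$. Now apply \eqref{s1} to $\tilde f$, noting that $I_{\{j\}}(\tilde f)=I_{\{i,j\}}(f)\int g^2$.
\end{proof}

For each block we use a simple version of the construction in \cite{maynard}.

\begin{lemma}[Weight for one block]\label{block}
For every $l\geq30$ there is a non-zero real $f_l\in C_c^\infty((0,\infty)^l)$, supported where $t_1+\dots+t_l\leq1$, such that for all $i\neq j$
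$$\frac{I_{\{j\}}(f_l)}{I(f_l)}\geq\frac{\log l}{40l},\qquad\frac{I_{\{i,j\}}(f_l)}{I(f_l)}\leq\left(\frac{\log l}{l}\right)^2.$$
\end{lemma}

\begin{proof}
Let $a\coloneqq1/(16l\log l)$ and $G(t)\coloneqq t^{-1}1_{[a,1/2]}(t)$. Then
$$m_1\coloneqq\int G=\log(8l\log l)\in[\log l,2\log l],\qquad m_2\coloneqq\int G^2=\frac1a-2\in\Bigl[\frac1{2a},\frac1a\Bigr].$$
The probability density $G^2/m_2$ has mean $m_1/m_2\leq1/(4l)$. By Markov's inequality, a sum of at most $l$ independent variables with this density is at most $1/2$ with probability at least $1/2$. Hence $f\coloneqq1_{t_1+\dots+t_l\leq1}\prod_jG(t_j)$ satisfies
$$\tfrac12m_2^l\leq I(f)\leq m_2^l,\qquad I_{\{j\}}(f)\geq\tfrac12m_1^2m_2^{l-1},\qquad I_{\{i,j\}}(f)\leq m_1^4m_2^{l-2}.$$
As $\frac{\log l}{16l}\leq m_1^2/m_2\leq\frac{\log l}{2l}$, both required bounds hold for $f$ with strict inequality. Each $I_S$ is continuous on $L^2$ of the simplex, so a sufficiently close smooth approximation to $f$ supported in the open simplex will do.
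\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
Take
$$f(t)\coloneqq\prod_{r=1}^Rf_{k_r}\Bigl(\bigl(t_j/(\eta\theta_r)\bigr)_{j\in S_r}\Bigr),$$
which is supported where $t_1+\dots+t_k\leq\eta$. For $S\subset S_r$, rescaling gives
$$\frac{I_S(f)}{I(f)}=(\eta\theta_r)^{|S|}\frac{I_S(f_{k_r})}{I(f_{k_r})}.$$
Choose $x\in{\mathcal A}$ with probability proportional to $\nu_f(x)$. For large $X$, Proposition \ref{sieve} and Lemma \ref{block} give \eqref{first} and \eqref{second}.
\end{proof}

\section{Equidistribution in the strip}\label{strip-sec}

It remains to prove Proposition \ref{level}. Apart from the prime number theorem, the only input is the following theorem of Vaughan \cite{vaughan}; see also \cite{st}, where the constants are made explicit.

\begin{lemma}[Vaughan's theorem]\label{vaughan}
Let $\omega\in\R$ satisfy $|\omega-s/r|<r^{-2}$ with $r\geq1$ and $s$ coprime integers. Let $J\subset\R/\Z$ be a half-open arc of length $\delta\in(0,1)$. Then for $N\geq2$ and $\varepsilon>0$,
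$$\sum_{n\leq N}\Lambda(n)\bigl(1_J(n\omega)-\delta\bigr)\ll_\varepsilon\Bigl(\frac{Nr}\delta\Bigr)^{\varepsilon}\Bigl(\frac N{r^{1/2}}+N^{3/4}+(Nr\delta)^{1/2}+\delta^{2/5}N^{4/5}\Bigr).$$
\end{lemma}

Throughout this section $M\coloneqq W\operatorname{lcm}(d_1,\dots,d_k)$. Since $\kappa<1/8$, we have $M\leq X^{1/4}$.

\begin{proof}[Proof of \eqref{count}]
Let $P'/Q'$ be the convergent preceding $P/Q$. Then $Q'\leq Q$, both $|Q\alpha-P|$ and $|Q'\alpha-P'|$ are less than $1/Q$, and
$$T(u,v)\coloneqq(Qv-Pu,\ Q'v-P'u)$$
lies in $\mathrm{GL}_2(\Z)$. The difference $(u,v)$ of two points of ${\mathcal R}$ has $|u|\leq X$ and $|v-\alpha u|\leq\Delta$. So $T{\mathcal R}$ is a parallelogram of area $X\Delta$ and diameter $O(Q\Delta+X/Q)=O(X^{1/2})$. As $T$ permutes the cosets of $M\Z^2$, each coset has $X\Delta/M^2+O(X^{1/2}/M)$ points in ${\mathcal R}$.

For $p\nmid W$, the conditions $d_j\mid L_j(x)$ confine $x$ modulo $p$ to a subspace of codimension $\min(n_p,2)$. Thus ${\mathcal A}_\bd$ is cut out of ${\mathcal R}$ by a proportion $\rho(\bd)\phi(W)/W^2$ of the $M^2$ cosets. Summing over these gives \eqref{count}, with error $O(MX^{1/2})=O(X^{3/4})$.
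\end{proof}

\begin{proof}[Proof of \eqref{primes}]
Suppose first that a prime $p$ divides two entries of $\bd$. Then every $x\in{\mathcal A}_\bd$ vanishes modulo $p$, so $L_j(x)$ is a proper multiple of $p$. Both the sum and $\rho^*(\bd)$ are then zero. We may therefore assume that $M=Wd_1\cdots d_k$.

Write $L_j=au+bv$. By admissibility $a$ and $b$ are coprime, so there is an integer form $L'=a'u+b'v$ with $ab'-a'b=1$. We use $n\coloneqq L_j(x)$ and $m\coloneqq L'(x)$ as coordinates on $\Z^2$. With $A\coloneqq L_j(1,\alpha)>0$ and $\alpha'\coloneqq L'(1,\alpha)/A$, one has
\begin{equation}\label{coords}
n=Au+b(v-\alpha u),\qquad m-\alpha'n=\frac{v-\alpha u}{A}.
\end{equation}

If $n$ is a prime of size $\asymp X$, then it is coprime to $W$. The congruence condition defining ${\mathcal A}$ is then equivalent to $m\equiv L'(x_0)L_j(x_0)^{-1}n\pmod W$. For $i\neq j$, the coefficient of $m$ in $L_i$ is, up to sign, the determinant of $L_i$ and $L_j$. It is therefore invertible modulo $d_i$, and the condition $d_i\mid L_i(x)$ says that $m$ is congruent modulo $d_i$ to a fixed multiple of $n$. Together these conditions amount to one congruence $m\equiv cn\pmod M$, for some integer $c$.

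Put $\omega\coloneqq(c-\alpha')/M$. If $m=cn-Ms$ with $s\in\Z$, then \eqref{coords} gives
\begin{equation}\label{transverse}
v-\alpha u=AM(n\omega-s).
\end{equation}
Let $J$ be the image in $\R/\Z$ of the interval $\bigl(\frac{y}{AM},\frac{y+\Delta}{AM}\bigr]$, whose length is $\delta\coloneqq\Delta/(AM)<1$. For given $n$, the condition $0<v-\alpha u-y\leq\Delta$ holds for exactly one $s$ if $n\omega\in J$, and for none otherwise. Also $n=Au+O(1)$ under this condition, so replacing $X<u\leq2X$ by $AX<n\leq2AX$ affects $O(1)$ values of $n$. Allowing for proper prime powers, we obtain
\begin{equation}\label{reduced}
\sum_{x\in{\mathcal A}_\bd}\vartheta(L_j(x))=\sum_{AX<n\leq2AX}\Lambda(n)1_J(n\omega)+O(X^{1/2}\log X).
\end{equation}

We next find a rational approximation to $\omega$. By Dirichlet's theorem there are coprime integers $r,s$ with
$$1\leq r\leq2AMQ,\qquad|r\omega-s|<\frac1{2AMQ}\leq\frac1r.$$
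Let $(u_1,v_1)\in\Z^2$ be the non-zero point with coordinates $(n,m)=(r,cr-Ms)$. By \eqref{transverse}, $|v_1-\alpha u_1|<1/(2Q)$. If $|u_1|\leq Q/2$, then
$$|Qv_1-Pu_1|\leq Q|v_1-\alpha u_1|+|u_1|\,|Q\alpha-P|<1.$$
This forces $Qv_1=Pu_1$, hence $Q\mid u_1$, hence $u_1=v_1=0$, a contradiction. So $|u_1|>Q/2$, and \eqref{coords} gives $r=A|u_1|+O(1)\gg Q$. We conclude that
$$Q\ll r\ll MQ,$$
uniformly in $c$ and $M$.

In particular $r\gg X^{1/2}$ and $r\delta\ll Q\Delta\ll X^{1/2}$. For $N\asymp X$, the first three terms in the last bracket of Lemma \ref{vaughan} are therefore $O(X^{3/4})$, and the fourth is
$$O(X^{4/5-2\tau/5})=O(X^{7/10+4\kappa/5}).$$
Since $Nr/\delta\leq X^3$, a small enough $\varepsilon$ shows that \eqref{reduced} equals
$$\frac1{d_1\cdots d_k}\cdot\frac{\Delta}{AW}\sum_{AX<n\leq2AX}\Lambda(n)+O(X^{3/4+\kappa}).$$
This is \eqref{primes} with $Z_j\coloneqq\frac\Delta{AW}\sum_{AX<n\leq2AX}\Lambda(n)$, and $Z_j=(1+o(1))X\Delta/W$ by the prime number theorem.
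\end{proof}

The proofs of Theorems \ref{main1} and \ref{main2} are now complete.

\section{Consequences for Beatty sequences}\label{cons-sec}

In this section we take $\tau=1/8$. By Theorem \ref{main2}(i) there is an absolute constant $k\geq30$ such that any $k$ admissible forms include a productive pair. We first allow an arbitrary shift, as in Conjecture \ref{conj}.

\begin{corollary}[Shifted sequences]
For every real $\gamma$ there is $H$ with the following property. For every irrational $\alpha\in(0,1)$ there are distinct $h,h'\in\{1,\dots,H\}$ such that $\bigl\lfloor\frac{\alpha+h'}{\alpha+h}\,p+\gamma\bigr\rfloor$ is prime for infinitely many primes $p$.
\end{corollary}

\begin{proof}
Put $y\coloneqq\gamma-1/2$, take an integer $D>4|y|+1$, and let $H\coloneqq D^k$. Among the forms \eqref{standard} with indices $D,D^2,\dots,D^k$ there is a productive pair $L_h,L_{h'}$ with $h'<h$. Then $\beta\coloneqq\frac{\alpha+h'}{\alpha+h}\leq2/D$. Along the corresponding primes $p=L_h(u,v)$ and $q=L_{h'}(u,v)$ we have $v-\alpha u\to y$. So \eqref{identity} gives
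$$\beta p+\gamma-q\to\tfrac12+\beta y\in(0,1),$$
and eventually $q=\lfloor\beta p+\gamma\rfloor$.
\end{proof}

Other choices of forms give slopes that are algebraic integers.

\begin{corollary}[Powers of quadratic units]
There is an absolute constant $C$ such that every unit $\omega>1$ of a real quadratic field has a power $\beta=\omega^n$, $1\leq n\leq C$, for which $\lfloor\beta p\rfloor$ is prime for infinitely many primes $p$.
\end{corollary}

\begin{proof}
Take $\alpha\coloneqq-\omega$, $y\coloneqq0$ and $N\coloneqq(k^2)!$. For $1\leq i\leq k$ write $\omega^{iN}=a_i+b_i\alpha$ with $a_i,b_i\in\Z$, and let $L_i\coloneqq a_iu+b_iv$. No two of these forms are proportional, since no positive power of $\omega$ is rational. If $p\leq k$, then $\omega^N=1$ in $\Z[\omega]/p\Z[\omega]$, so $L_i(1,0)\equiv1\pmod p$ for all $i$. If $p>k$, each $L_i$ is non-zero modulo $p$ because $\omega$ is a unit, so their product vanishes at no more than $kp<p^2$ points modulo $p$. Hence the family is admissible, and some pair $L_i,L_j$ with $i<j$ is productive.

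Let $\beta\coloneqq\omega^{(j-i)N}$. Then
$$\beta L_i(u,v)-L_j(u,v)=(\beta b_i-b_j)(v-\alpha u),$$
so it suffices to check that $\beta b_i-b_j>0$. Let $\bar\alpha$ be the conjugate of $\alpha$, so that $\alpha<\bar\alpha$. As $N$ is even, $b_i=(\omega^{iN}-\omega^{-iN})/(\alpha-\bar\alpha)$, and therefore
\[
\beta b_i-b_j=\frac{\omega^{(j-2i)N}-\omega^{-jN}}{\bar\alpha-\alpha}>0.\qedhere
\]
\end{proof}

Finally, Corollary \ref{alg} extends to infinitely many slopes at once.

\begin{corollary}[Infinitely many slopes]
Every number field $\Q\subsetneq K\subset\R$ has generators $1<\beta_1<\beta_2<\dots$ such that, for each $m$, there are infinitely many primes $p$ for which $\lfloor\beta_1p\rfloor,\dots,\lfloor\beta_mp\rfloor$ are all prime.
\end{corollary}

\begin{proof}
Let $\alpha>0$ generate $K$, and take $y=0$. Applying Theorem \ref{main2}(ii) to the forms \eqref{standard} gives $h_0<h_1<\dots$ such that $L_{h_0},\dots,L_{h_m}$ is productive for every $m$. Put $\beta_i\coloneqq\frac{\alpha+h_i}{\alpha+h_0}$. By \eqref{identity}, $\lfloor\beta_iL_{h_0}(u,v)\rfloor=L_{h_i}(u,v)$ for all $1\leq i\leq m$ whenever $(u,v)\in\Omega$ and $u$ is large.
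\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} S. Baier, A. Ghosh, \emph{Diophantine approximation on lines with prime constraints}, arXiv:1309.5296.

\bibitem{bz} R. C. Baker, L. Zhao, \emph{Gaps between primes in Beatty sequences}, Acta Arith. 172 (2016), 207--242.

\bibitem{bfm} W. D. Banks, T. Freiberg, J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. London Math. Soc. (3) 113 (2016), 515--539.

\bibitem{berg} V. Bergelson, \emph{Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$}, J. London Math. Soc. (2) 31 (1985), 295--304.

\bibitem{bloom} T. F. Bloom, \emph{Erd\H{o}s problems}, {\tt www.erdosproblems.com}.

\bibitem{cps} L. Chua, S. Park, G. D. Smith, \emph{Bounded gaps between primes in special sequences}, Proc. Amer. Math. Soc. 143 (2015), 4597--4611.

\bibitem{harman-almost} G. Harman, \emph{Diophantine approximation with a prime and an almost-prime}, J. London Math. Soc. (2) 29 (1984), 13--22.

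\bibitem{harman-metric} G. Harman, \emph{Metric Diophantine approximation with two restricted variables. III. Two prime numbers}, J. Number Theory 29 (1988), 364--375.

\bibitem{jiang} Z. Jiang, \emph{Metric Diophantine approximation with primes on irrational lines}, arXiv:2610.36380.

\bibitem{lipan} H. Li, H. Pan, \emph{Primes in the form $\lfloor\alpha p+\beta\rfloor$}, arXiv:0803.1740.

\bibitem{matomaki} K. Matom\"aki, \emph{The distribution of $\alpha p$ modulo one}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 267--283.

\bibitem{maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) 181 (2015), 383--413.

\bibitem{polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12.

\bibitem{rama} K. Ramachandra, \emph{Two remarks in prime number theory}, Bull. Soc. Math. France 105 (1977), 433--437.

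\bibitem{srini} S. Srinivasan, \emph{A note on $|\alpha p-q|$}, Acta Arith. 41 (1982), 15--18.

\bibitem{st} J. Steuding, M. Technau, \emph{The least prime number in a Beatty sequence}, arXiv:1512.08382.

\bibitem{tz} T. Tao, T. Ziegler, \emph{Infinite partial sumsets in the primes}, J. Anal. Math. 151 (2023), 375--389.

\bibitem{vaughan} R. C. Vaughan, \emph{On the distribution of $\alpha p$ modulo $1$}, Mathematika 24 (1977), 135--141.

\bibitem{zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) 179 (2014), 1121--1174.

\end{thebibliography}

\end{document}
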